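\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\csin}{\mathrm{SIN}}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\cstar}{\mathrm{C}^*}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\tpos}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Reduced traces and invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the reduced C*-algebra of a locally
compact group has a tracial state exactly when the group has an open
normal amenable subgroup. This theorem is due to Forrest, Spronk and
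Wiersma for compactly generated groups, and to Kennedy and Raum in
general. We obtain the invariant mean directly from the trace, by
iterating one Cauchy--Schwarz inequality. The proof applies to all
locally compact groups, and uses neither structure theory nor boundary
actions.
\end{abstract}


\maketitle

\section{Introduction and background}

An open normal amenable subgroup of a locally compact group $G$ gives a
tracial state on the reduced C*-algebra $\cstar_r(G)$, namely its
indicator function. The subject of this note is the converse, in which an
amenable subgroup has to be extracted from a trace. This has been done
along two routes.

The first passes through structure theory. After work of Ng \cite{ng}
covering the separable connected case, Forrest, Spronk and Wiersma
\cite{fsw17} proved the converse for compactly generated groups, and they
gave a shorter proof in \cite[Theo.\ 4.3]{fsw}. They use compact
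generation to show that the quotient of $G$ by the kernel of the trace has
small invariant neighbourhoods. The identity component of this quotient is
then handled by the Freudenthal--Weil theorem, and the totally
disconnected part by means of compact open subgroups.

The second passes through the Furstenberg boundary $\partial_FG$.
Breuillard, Kalantar, Kennedy and Ozawa \cite[Theo.\ 4.1]{bkko} proved
that for discrete $G$ all traces on $\cstar_r(G)$ vanish off the amenable
radical. Kennedy and Raum \cite{kr} extended this to locally compact
groups, and so obtained the converse in general. Their proof is brief once
three things are available: the boundary itself, the equivariant
injectivity of $\cont(\partial_FG)$, which they apply to the multiplier
algebra of a crossed product, and Furman's theorem \cite[Prop.\ 7]{furman}
that the kernel of the boundary action is the amenable radical. Haagerup's
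proof of the discrete case \cite[\S 3]{haagerup} dispenses with
injectivity, but retains boundary actions, crossed products and Furman's
theorem. For finitely generated groups with sub-rapid decay, estimates on
the growth of conjugacy classes can replace the boundary; see Alam,
Gondek, Kalantar and Pham \cite{agkp}.

We show that none of these tools is needed. A trace $u$ determines an
averaging operator $P$ on functions on $G$, and the Cauchy--Schwarz
inequality gives
\[
|u(s)|\,\|P^n(f-s\cdot f)\|_\infty\leq\frac{2}{\sqrt{n}}\,\|f\|_\infty,
\]
where $s\cdot f$ is the left translate of $f$. In the limit we get a mean
which is invariant under every $s$ with $u(s)\neq0$. These elements
generate the required subgroup.

\subsection*{Notation and summary of results}

Throughout, $G$ is a locally compact group, with left regular
representation $\lam$ on $\bl^2(G)$. A \emph{state} on $G$ is a continuous
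positive definite function $u$ with $u(e)=1$. It is a \emph{trace} if
$u(x^{-1}sx)=u(s)$ for all $s,x$ in $G$. It is \emph{reduced} if there is
a net of unit vectors $(\xi_i)$ in $\bl^2(G)$ with
\begin{equation}\label{eq:reduced}
u=\lim_i\langle\lam(\cdot)\xi_i,\xi_i\rangle
\quad\text{uniformly on compact sets.}
\end{equation}
We write $\tpos(G)$ for the set of traces and $\tpos_r(G)$ for the set of
reduced traces. The latter is identified in the usual way with the set of
tracial states on $\cstar_r(G)$; see \cite[13.5.2 and \S 18.3]{dixmier}.

For a trace $u$, the set $N_u=u^{-1}(\{1\})$ is conjugation invariant and
is the stabilizer of the cyclic vector in the GNS representation of $u$.
It is therefore a closed normal subgroup. As in \cite{fsw}, the
\emph{reduced tracial kernel} is
\[
N^r_\Tr=\bigcap_{u\in\tpos_r(G)}N_u,
\]
the empty intersection being $G$. Also, $\fN_\csin$ is the set of closed
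normal subgroups $N$ such that $G/N$ is a $\csin$-group, that is, has a
base of conjugation-invariant neighbourhoods at the identity.

In Section \ref{sec:means} we prove the estimate displayed above, and
deduce that each reduced trace is supported on an open normal amenable
subgroup. That section uses only the definitions, the Cauchy--Schwarz
inequality and weak* compactness. In Section \ref{sec:traces} we deduce
the full four-part equivalence of \cite[Theo.\ 4.3]{fsw}, without its
hypothesis of compact generation, and then the theorem of Kennedy and
Raum. The results of \cite{fsw} on the full C*-algebra, amenable traces
and AF embeddings are not treated here.

\subsection{Amenability.}
For a function $f$ on $G$ put $(s\cdot f)(x)=f(s^{-1}x)$, and let
\[
\fU(G)=\Bigl\{f:G\to\mathbb{R}\text{ bounded}:
\lim_{s\to e}\|s\cdot f-f\|_\infty=0\Bigr\}.
\]
This is a unital algebra of continuous functions, closed under left
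translation. A \emph{mean} is a positive linear functional $M$ on $\fU(G)$
with $M(1)=1$. The group $G$ is \emph{amenable} if some mean satisfies
$M(s\cdot f)=M(f)$ for all $s$ in $G$ and $f$ in $\fU(G)$.

Two textbook facts \cite[\S\S G.2--G.3]{bdv} will be used, both in Section
\ref{sec:traces} only.
\begin{itemize}
\item[(A)] Closed subgroups of amenable locally compact groups are
amenable. If $N$ is a closed normal subgroup of $G$, and $N$ and $G/N$ are
amenable, then so is $G$.
\item[(B)] (Hulanicki) Every state on an amenable locally compact group is
reduced.
\end{itemize}

\section{Means from traces}\label{sec:means}

We regard the elements of $\fU(G)$ as self-adjoint multiplication
operators on $\bl^2(G)$, so that $\lam(s)f=(s\cdot f)\lam(s)$.

\begin{lemma}\label{lem:means}
Let $u\in\tpos_r(G)$. There are means $M_1,M_2,\dots$ on $\fU(G)$ such
that, for all $s$ in $G$ and $f$ in $\fU(G)$,
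\[
|u(s)|\,|M_n(f)-M_n(s\cdot f)|\leq\frac{2}{\sqrt{n}}\,\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $\vphi$ be a weak* cluster point of the vector states on
$\fB(\bl^2(G))$ given by the vectors in (\ref{eq:reduced}), so that
$\vphi(\lam(s))=u(s)$ for all $s$. Since $u$ is a trace, each of the
states $\vphi_x=\vphi(\lam(x)^*\,\cdot\,\lam(x))$, for $x$ in $G$, also
satisfies $\vphi_x(\lam(s))=u(s)$. For $f$ in $\fU(G)$ define
\[
Pf(x)=\vphi_x(f)=\vphi(x^{-1}\cdot f).
\]
The map $P$ is linear, positive, unital and contractive, and
$P(s\cdot f)=s\cdot Pf$. In particular it maps $\fU(G)$ into itself.
Moreover
\begin{equation}\label{eq:variance}
P(f^2)(x)-Pf(x)^2=\vphi_x\bigl((f-Pf(x))^2\bigr)\geq0.
\end{equation}

Fix $s$ in $G$, and put $c=\frac12|u(s)|^2$ and $g=s\cdot f$. Given $x$,
let $a=Pf(x)$ and $b=Pg(x)$. As $\lam(s)f=g\lam(s)$, we have
\[
(b-a)\lam(s)=\lam(s)(f-a)-(g-b)\lam(s).
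\]
Apply $\vphi_x$, and use the Cauchy--Schwarz inequality on each term on
the right. Since $\lam(s)$ is unitary, this gives
\begin{equation}\label{eq:cs}
|u(s)|\,|a-b|\leq
\vphi_x\bigl((f-a)^2\bigr)^{1/2}+\vphi_x\bigl((g-b)^2\bigr)^{1/2}.
\end{equation}
Squaring, and using $(p+q)^2\leq2(p^2+q^2)$ and (\ref{eq:variance}), we
obtain the pointwise inequality
\begin{equation}\label{eq:step}
(Pf)^2+(Pg)^2+c\,(Pf-Pg)^2\leq P(f^2+g^2).
\end{equation}

Now we iterate. For $n\geq0$ let $f_n=P^nf$ and $g_n=P^ng=s\cdot f_n$, and
set
\[
E_n=f_n^2+g_n^2+nc\,(f_n-g_n)^2.
\]
By (\ref{eq:step}) for $f_n$ and (\ref{eq:variance}) for $f_n-g_n$,
\[
E_{n+1}\leq P(f_n^2+g_n^2)+nc\,\bigl(P(f_n-g_n)\bigr)^2\leq PE_n.
\]
Hence $nc\,(f_n-g_n)^2\leq E_n\leq P^nE_0\leq2\|f\|_\infty^2$. Evaluating
at $e$ shows that the means $M_n(f)=P^nf(e)$ have the stated property.
\end{proof}

\begin{theorem}\label{theo:support}
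If $u\in\tpos_r(G)$, then the subgroup $H_u$ generated by
$\{s\in G:u(s)\neq0\}$ is open, normal and amenable.
\end{theorem}

\begin{proof}
The generating set is a conjugation-invariant neighbourhood of $e$, so
$H=H_u$ is open and normal. Let $M$ be a weak* cluster point of the means
in Lemma \ref{lem:means}. Then $M$ is invariant under each $s$ with
$u(s)\neq0$, and hence under $H$.

Choose a set $T$ of representatives for the right cosets of $H$. Extend
each $f$ in $\fU(H)$ to $G$ by $\tilde{f}(ht)=f(h)$, for $h$ in $H$ and
$t$ in $T$. This extension is linear, positive, unital and isometric, and
it commutes with left translation by $H$. As $H$ is open, it follows that
$\tilde{f}\in\fU(G)$, and $f\mapsto M(\tilde{f})$ is an invariant mean on
$\fU(H)$.
\end{proof}

\begin{remark}
The ideas in Lemma \ref{lem:means} have the following antecedents.

{\bf (i)} The device of extending a trace to an algebra which contains
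functions, and testing it against the covariance relation, comes from
\cite{bkko,haagerup,kr}. There the boundary supplies an extension which is
multiplicative on the functions. This corresponds to the case in which the
right side of (\ref{eq:cs}) is zero; compare \cite[Lem.\ 3.1]{haagerup}.
The simplification here is that an arbitrary extension will do. Its
variances need not vanish, because their sum along the iteration is
bounded.

{\bf (ii)} The operator $P$ is the Poisson transform of $\vphi$, and the
means $M_n$ are the powers of $M_1$ for the Arens product, as in Day
\cite{day}. Telescoping the variances is the familiar $\bl^2$-argument for
bounded martingales. The way in which a fixed overlap improves to
asymptotic invariance under iteration follows the pattern of the zero--two
laws of Ornstein and Sucheston \cite{os} and Foguel \cite{foguel}.
\end{remark}

\section{Reduced traces}\label{sec:traces}

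For compactly generated $G$, the next result is \cite[Theo.\ 4.3]{fsw}.
The two explicit traces in the proof are those used there.

\begin{theorem}\label{theo:main}
For any locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\tpos_r(G)\neq\varnothing$;
\item[(ii)] some member of $\fN_\csin$ is amenable;
\item[(iii)] $G$ has an open normal amenable subgroup;
\item[(iv)] $N^r_\Tr$ is amenable.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf (i) $\Rightarrow$ (iii)} This follows from Theorem
\ref{theo:support}.

{\bf (iii) $\Rightarrow$ (i)} Let $H$ be such a subgroup. By (B), the
constant function $1$ on $H$ has the form (\ref{eq:reduced}) with unit
vectors $\xi_i$ in $\bl^2(H)\subseteq\bl^2(G)$. The functions
$\langle\lam(\cdot)\xi_i,\xi_i\rangle$ vanish off $H$, so they converge to
$1_H$ uniformly on compact subsets of $G$. Since $H$ is normal,
$1_H\in\tpos_r(G)$.

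{\bf (iii) $\Rightarrow$ (ii)} The quotient by an open normal subgroup is
discrete, and so is a $\csin$-group.

{\bf (ii) $\Rightarrow$ (iii)} Let $N\in\fN_\csin$ be amenable, let $m$ be
a left Haar measure on $G/N$, and let $U$ be a compact
conjugation-invariant neighbourhood of the identity in $G/N$. An inner
automorphism of $G/N$ multiplies $m$ by a constant and preserves $U$, so
it preserves $m$. Hence
\[
v(s)=\frac{m(sU\cap U)}{m(U)}
=\frac{\langle\lam_{G/N}(s)1_U,1_U\rangle}{m(U)}
\]
defines an element of $\tpos_r(G/N)$. By Theorem \ref{theo:support}, $H_v$
is an open normal amenable subgroup of $G/N$. Its preimage in $G$ is open
and normal, and is amenable by (A).

{\bf (i) $\Rightarrow$ (iv)} If $u\in\tpos_r(G)$, then
$N^r_\Tr\subseteq N_u\subseteq H_u$. Apply Theorem \ref{theo:support} and
(A).

{\bf (iv) $\Rightarrow$ (i)} If $\tpos_r(G)$ were empty, then $G=N^r_\Tr$
would be amenable, and (B) would give $1\in\tpos_r(G)$, a contradiction.
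\end{proof}

We also recover the description of all reduced traces in terms of the
\emph{amenable radical} $R$, the largest amenable closed normal subgroup
of $G$.

\begin{corollary}[Kennedy and Raum \cite{kr}]
The set $\tpos_r(G)$ is non-empty if and only if $R$ is open. In that case
it consists exactly of the extensions by zero of those elements of
$\tpos(R)$ which are invariant under conjugation by $G$.
\end{corollary}

\begin{proof}
If $u\in\tpos_r(G)$, then $H_u\subseteq R$ by Theorem \ref{theo:support}.
So $R$ is open and $u$ vanishes off $R$, while $u|_R$ is a $G$-invariant
trace. Conversely, suppose that $R$ is open and that $w\in\tpos(R)$ is
$G$-invariant; the function $w=1$ is one example. The proof of (iii)
$\Rightarrow$ (i), with $w$ in place of $1$, shows that the extension of
$w$ by zero belongs to $\tpos_r(G)$.
\end{proof}

\end{document}
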